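\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem*}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of extension estimates on a strip]{A short proof of the Fourier extension estimates on a strip in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B10}
\keywords{Fourier extension operator, Radon transform, Knapp example}

\begin{abstract}
For compact plane curves with nonzero curvature and for the parabola, Bulj and Shiraki found the exponents for which the Fourier extension operator maps $L^p$ into $L^q$ of a line or a strip, apart from one segment. We give a short proof of both of their theorems. The upper bounds come from the Hausdorff--Young inequality and interpolation. The necessary conditions come from scaling and four applications of a single randomized Knapp inequality. The argument also shows that the estimate fails on the remaining segment.
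\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma\subset\R^2$ is either a compact $C^2$ curve with nowhere vanishing curvature and arclength measure $\mu$, or the parabola $\mathbb{P}^1=\{(u,u^2):u\in\R\}$ with $d\mu=du$. Its Fourier extension operator is
\[
E_\Sigma f(x)=\int_\Sigma e^{2\pi i x\cdot\xi}f(\xi)\,d\mu(\xi),\qquad x\in\R^2 .
\]

The $L^p(\Sigma)\to L^q(\R^2)$ theory of this operator goes back to Fefferman \cite{Fef70} and Zygmund \cite{Zyg74}. More exponents become available when $E_\Sigma f$ is measured on a thin set. Bennett and Nakamura \cite{BN21} studied the Radon transform of $|E_\Sigma f|^2$, and continued this work with Shiraki in \cite{BNS24}. For the circle, Mandel \cite{Man23} proved sharp estimates with the weights $(1+|x_1|)^{-\alpha}(1+|x_2|)^{-\beta}$. Bulj and Shiraki \cite{BS25} considered the following question, in which $\mathcal{R}g(\omega,t)$ is the integral of $g$ over the line $\{x\cdot\omega=t\}$.

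\begin{problem*}
Fix a unit vector $\omega$. For which $(p,q)\in[1,\infty]^2$ does each of the estimates
\begin{align}
\|E_\Sigma f\|_{L^q(\{|x\cdot\omega-t|\le1/2\})}&\le C\|f\|_{L^p(\Sigma)},\label{e:strip}\\
\big(\mathcal{R}(|E_\Sigma f|^q)(\omega,t)\big)^{1/q}&\le C\|f\|_{L^p(\Sigma)}\label{e:line}
\end{align}
hold uniformly over $f\in\mathcal{S}(\R^2)$ and $t\in\R$?
\end{problem*}

For $q=\infty$, the left side of \eqref{e:line} means the supremum over the line. We call $\omega$ \emph{transversal} if no normal vector of $\Sigma$ is orthogonal to $\omega$. For the parabola this means $\omega=(0,\pm1)$. In the $(\frac1p,\frac1q)$-plane we use the points of Figure~\ref{f:points}:
\[
A=(1,0),\quad B=(\tfrac14,\tfrac14),\quad C=(\tfrac12,\tfrac12),\quad D=(0,\tfrac12),\quad E=(\tfrac13,\tfrac13).
\]

\begin{theorem}\label{t:compact}
Suppose that $\Sigma$ is compact.
\begin{enumerate}[(a)]
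\item For transversal $\omega$, each of \eqref{e:strip} and \eqref{e:line} is equivalent to
\[
\tfrac1p+\tfrac1q\le1\quad\text{and}\quad q\ge2.
\]
\item For non-transversal $\omega$, each of \eqref{e:strip} and \eqref{e:line} is equivalent to
\begin{equation}\label{e:tangent}
\tfrac1p+\tfrac2q<1,\qquad\text{or}\qquad \tfrac1p+\tfrac2q=1\ \text{and}\ p\le q .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:parabola}
Suppose that $\Sigma=\mathbb{P}^1$.
\begin{enumerate}[(a)]
\item For transversal $\omega$, the range of \eqref{e:line} is the segment $[A,C]$. The range of \eqref{e:strip} is $\triangle ABC\setminus[B,C)$, which is given by
\[
\tfrac1p+\tfrac1q\le1,\qquad \tfrac1p+\tfrac3q\ge1,\qquad\text{and}\qquad (p<q\ \text{or}\ p=q=2).
\]
\item For non-transversal $\omega$, the range of \eqref{e:line} is the segment $[A,E]$. The range of \eqref{e:strip} is $\triangle ABD\setminus([B,D]\cup[D,E))$, which is given by \eqref{e:tangent} together with
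\[
\tfrac1p+\tfrac3q\ge1\qquad\text{and}\qquad\tfrac1p+\tfrac1q>\tfrac12 .
\]
\end{enumerate}
\end{theorem}

These are the two main theorems of \cite{BS25}, with one addition: the failure of \eqref{e:strip} on the open segment $(B,D)$ in Theorem~\ref{t:parabola}(b) was left undecided there.

\begin{figure}[ht]
\begin{tikzpicture}[scale=6]
\draw[->] (0,0)--(1.1,0) node[right] {$1/p$};
\draw[->] (0,0)--(0,0.6) node[above] {$1/q$};
\draw (0.25,0.25)--(1,0)--(0.5,0.5);
\draw (1,0)--(1/3,1/3);
\draw[dashed] (1/3,1/3)--(0,0.5)--(0.25,0.25)--(0.5,0.5);
\fill (1,0) circle (0.25pt) node[below] {$A$};
\fill (0.5,0.5) circle (0.25pt) node[above] {$C$};
\fill (1/3,1/3) circle (0.25pt) node[above] {$E$};
\draw[fill=white] (0.25,0.25) circle (0.25pt) node[below] {$B$};
\draw[fill=white] (0,0.5) circle (0.25pt) node[left] {$D$};
\end{tikzpicture}
\caption{The triangles $ABC$ and $ABD$.}\label{f:points}
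\end{figure}

The longest part of \cite{BS25} is the failure of the estimates on $[D,E)$. It is proved there by bounding from below the extension of a smoothed version of $|u|^{-1/p}$, using steepest descent and a further change of contour. We replace $|u|^{-1/p}$ by a step function and give each step a random sign. The steps then cannot cancel one another, and it only remains to add up the areas of disjoint rectangles. Dyadic steps near the origin exclude $[D,E)$, and unit steps near infinity exclude $(B,D]$.

For the upper bounds we first treat functions dominated by the indicator of a set. One computation then covers both lines and the whole plane. We need no frequency decomposition, no reduction to graphs and no weighted Fourier inequality. No result of \cite{BS25} is used, and the restriction theorem for the parabola is proved along the way.

Several ingredients are borrowed. Applying Hausdorff--Young along a line, interpolating with the restriction theorem, and testing on Knapp examples with random signs all occur in \cite{BS25}. The passage through restricted estimates and real interpolation is used for the circle in \cite{Man23}. Squaring the extension operator is the method of \cite{Fef70,Zyg74}. Superposing Knapp examples of different scales is a familiar way to test endpoints; compare \cite{BOS09}. As in \cite{BS25}, we exclude $[B,C)$ by the Besicovitch set argument of Beckner, Carbery, Semmes and Soria \cite{BCSS89}. In place of a Perron tree we use the binary construction of Keich \cite{Kei99}, which Lee, Rogers and Seeger \cite{LRS13} applied to the Schr\"odinger equation, and we measure it slice by slice as in \cite{Wol99}.

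\subsection*{Structure of the paper}
Section~\ref{s:prelim} collects the tools. Section~\ref{s:osc} contains the upper bounds on a line and in the plane. Theorems~\ref{t:compact} and~\ref{t:parabola} are proved in Sections~\ref{s:compact} and~\ref{s:parabola}.

\subsection*{Notation}
We write $a=1/p$, $b=1/q$ and $e(\theta)=e^{2\pi i\theta}$, and $q'$ is the exponent conjugate to $q$. Implicit constants and the small constants $c>0$ may depend on $\Sigma$, $\omega$ and the exponents.

Let $\gamma:J\to\Sigma$ be the arclength parametrization on a compact interval if $\Sigma$ is compact (several components can be treated one at a time). For the parabola let $J=\R$ and $\gamma(u)=(u,u^2)$. Put
\[
\E f(x)=\int_J e(x\cdot\gamma(u))f(u)\,du,\qquad f\in L^1(J)\cap L^\infty(J).
\]
This class of functions gives the same estimates as $\mathcal{S}(\R^2)$. Indeed, it contains the restrictions of Schwartz functions. Conversely, each $f$ in it is an $L^1$ limit of restrictions of $C_c^\infty(\R^2)$ functions bounded by $\|f\|_\infty$. Their extensions converge uniformly, and Fatou's lemma applies.

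Multiplying $f$ by $e(-y\cdot\gamma)$ translates $\E f$ by $y$. Hence the best constants do not depend on $t$, and \eqref{e:line} implies \eqref{e:strip} by integration in $t$. We therefore take $t=0$ and set
\[
L=\{x\cdot\omega=0\},\qquad S=\{|x\cdot\omega|\le1/2\}.
\]

\section{Preliminaries}\label{s:prelim}

\subsection{Standard results}
Apart from H\"older's inequality, we use three textbook facts; see \cite{Gra14}.
\begin{itemize}
\item \emph{Hausdorff--Young.} For $2\le q\le\infty$ we have $\|\widehat g\|_{L^q(\R^d)}\le\|g\|_{L^{q'}(\R^d)}$.
\item \emph{Khintchine.} For $1\le q<\infty$, complex numbers $z_j$ and independent random signs $\epsilon_j$, we have $\mathbb{E}|\sum\epsilon_jz_j|^q\gtrsim(\sum|z_j|^2)^{q/2}$.
\item \emph{Marcinkiewicz} \cite[Theorem 1.4.19]{Gra14}. Let $p_i,q_i\in[1,\infty)$ with $p_0\ne p_1$ and $q_0\ne q_1$. Suppose that a bounded linear operator $T:L^1\to L^\infty$ satisfies $\|T1_F\|_{q_i}\lesssim|F|^{1/p_i}$ for $i=0,1$ and all sets $F$ of finite measure. Then $\|Tf\|_q\lesssim\|f\|_p$ whenever $p\le q$ and $(\frac1p,\frac1q)$ lies strictly between $(\frac1{p_0},\frac1{q_0})$ and $(\frac1{p_1},\frac1{q_1})$.
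\end{itemize}

\subsection{Restricted estimates}
For $\Omega\in\{L,S,\R^2\}$, let $G(\Omega)$ be the set of $(a,b)\in(0,1]\times[0,1]$ such that
\[
\|\E f\|_{L^q(\Omega)}\lesssim|F|^a\qquad\text{whenever }|f|\le1_F\text{ and }|F|<\infty .
\]
This set is convex by H\"older's inequality. Also, $G(S)$ contains $G(\R^2)$, and it contains $G(L)$ by integration in $t$.

\begin{lemma}\label{l:interp}
The estimate $\|\E f\|_{L^q(\Omega)}\lesssim\|f\|_p$ holds
\begin{enumerate}[(i)]
\item at every interior point of $G(\Omega)$;
\item at every point with $b\le a$ of an open segment that is contained in $G(\Omega)$ and is parallel to neither axis.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) is the Marcinkiewicz theorem. For (i), choose $\eps>0$ with $(a\pm\eps,b)\in G(\Omega)$, and let $\|f\|_p=1$. The set $F_k=\{2^k<|f|\le2^{k+1}\}$ has measure at most $2^{-kp}$, so
\[
\|\E f\|_{L^q(\Omega)}\lesssim\sum_{k\in\mathbb{Z}}2^k\min_\pm|F_k|^{a\pm\eps}\le\sum_{k\in\mathbb{Z}}2^{-|k|p\eps}\lesssim1.\qedhere
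\]
\end{proof}

\subsection{Knapp-type estimate}
To a bounded interval $I\subset J$ we attach the set
\[
I^*=\Big\{x\in\R^2:\ |x\cdot\gamma'(u)|\le\frac1{6|I|}\ \text{ for all }u\in I\Big\}.
\]

\begin{lemma}\label{l:knapp}
Suppose that \eqref{e:strip} holds and $q<\infty$. Then, for any finite family of nonoverlapping bounded intervals $I_j\subset J$, weights $w_j>0$ and points $y_j\in\R^2$,
\[
\Big\|\Big(\sum_jw_j^2|I_j|^2\,1_{y_j+I_j^*}\Big)^{1/2}\Big\|_{L^q(S)}\lesssim\Big\|\sum_jw_j1_{I_j}\Big\|_p .
\]
\end{lemma}

\begin{proof}
Let $f_j=w_je(-y_j\cdot\gamma)1_{I_j}$. For $x\in y_j+I_j^*$, the phase $(x-y_j)\cdot\gamma$ varies by at most $1/6$ on $I_j$. Hence $|\E f_j(x)|\ge w_j|I_j|\cos(\pi/3)$. Apply \eqref{e:strip} to $\sum\epsilon_jf_j$, raise to the power $q$, take expectations and use Khintchine's inequality.
\end{proof}

\subsection{Hausdorff--Young with a Jacobian}

\begin{lemma}\label{l:HY}
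Let $U\subset\R^d$ be open, and let $\Phi:U\to\R^d$ be an injective $C^1$ map with nonvanishing Jacobian. For $g\in L^1(U)$ and $2\le q\le\infty$,
\[
\Big\|\int_Ue(x\cdot\Phi(u))g(u)\,du\Big\|_{L^q_x(\R^d)}\le\big\||\det\Phi'|^{-1/q}g\big\|_{L^{q'}(U)}.
\]
\end{lemma}

\begin{proof}
The integral is the inverse Fourier transform of the function equal to $(g/|\det\Phi'|)\circ\Phi^{-1}$ on $\Phi(U)$ and to zero elsewhere. The right side is the $L^{q'}$ norm of this function.
\end{proof}

We will combine this lemma with the bound
\begin{equation}\label{e:bathtub}
\big\||u-z|^{-1/q}\big\|_{L^{q'}_u(F)}\lesssim|F|^{1-2/q},\qquad q>2,\quad z\in\R .
\end{equation}
It holds because $q'/q<1$ and, for given $|F|$, the left side is largest when $F$ is an interval centred at $z$.

\section{Oscillatory integrals on a line and in the plane}\label{s:osc}

Let $\omega^\perp$ be a unit vector orthogonal to $\omega$, and put
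\[
\varphi=\omega^\perp\cdot\gamma,\qquad Z=\{u\in J:\varphi'(u)=0\}.
\]
Then $\omega$ is transversal exactly when $Z$ is empty, and in that case $|\varphi'|\gtrsim1$. Otherwise
\begin{equation}\label{e:zeros}
Z\text{ is finite}\qquad\text{and}\qquad|\varphi'(u)|\gtrsim\dist(u,Z).
\end{equation}
For the parabola these statements hold because $\varphi'$ is affine and not identically zero. For a compact curve they follow from compactness, since at $z\in Z$ we have $\gamma'(z)=\pm\omega$, so that $|\varphi''(z)|$ is the curvature and is nonzero.

Since $\E f(s\omega^\perp)=\int_Je(s\varphi(u))f(u)\,du$, Lemma~\ref{l:HY} applied on each component of $J\setminus Z$ gives
\begin{equation}\label{e:weighted}
\|\E f\|_{L^q(L)}\lesssim\big\||\varphi'|^{-b}f\big\|_{q'},\qquad 2\le q\le\infty .
\end{equation}

\begin{proposition}\label{p:line}
If $\omega$ is transversal, then \eqref{e:line} holds on $[A,C]$. If it is not, then $[A,D)\subset G(L)$ and \eqref{e:line} holds on $[A,E]$.
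\end{proposition}

\begin{proof}
The first claim is \eqref{e:weighted} with $|\varphi'|\gtrsim1$. For the second, let $q>2$ and $|f|\le1_F$. By \eqref{e:weighted}, \eqref{e:zeros} and \eqref{e:bathtub}, we have $\|\E f\|_{L^q(L)}\lesssim|F|^{1-2b}$. Thus $[A,D)\subset G(L)$. Lemma~\ref{l:interp}(ii) gives \eqref{e:line} on $(A,E]$, and the estimate at $A$ is trivial.
\end{proof}

\begin{proposition}[Fefferman, Zygmund]\label{p:plane}
For the parabola, $\|\E f\|_{L^q(\R^2)}\lesssim\|f\|_p$ on $[A,B)$.
\end{proposition}

\begin{proof}
Let $r=q/2>2$ and $|f|\le1_F$. The map $\Phi(u,v)=(u+v,u^2+v^2)$ is injective on $\{u<v\}$ with Jacobian $2(v-u)$, and
\[
\E f(x)^2=2\iint_{u<v}e(x\cdot\Phi(u,v))f(u)f(v)\,du\,dv .
\]
Lemma~\ref{l:HY} and \eqref{e:bathtub}, both with exponent $r$, give
\[
\|\E f\|_{L^q(\R^2)}^2\lesssim\big\||u-v|^{-1/r}\big\|_{L^{r'}(F\times F)}\lesssim|F|^{1-2/r}|F|^{1-1/r}=|F|^{2(1-3b)} .
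\]
Thus $[A,B)\subset G(\R^2)$. Since $b<a$ on this segment, Lemma~\ref{l:interp}(ii) applies on $(A,B)$. The point $A$ is again trivial.
\end{proof}

\section{Proof of Theorem~\ref{t:compact}}\label{s:compact}

Since \eqref{e:line} implies \eqref{e:strip}, it is enough to prove sufficiency for the line and necessity for the strip.

\subsection{Transversal case}
If $q\ge2$ and $a+b\le1$, then $p\ge q'$. Proposition~\ref{p:line} and the finiteness of $|J|$ give $\|\E f\|_{L^q(L)}\lesssim\|f\|_{q'}\lesssim\|f\|_p$.

\subsection{Non-transversal case}
Proposition~\ref{p:line} covers the case $a+2b=1$, $p\le q$. If $a+2b<1$, then $q>2$, and we define $r$ by $1/r=1-a-b>b$. By \eqref{e:weighted} and H\"older's inequality,
\[
\|\E f\|_{L^q(L)}\lesssim\big\||\varphi'|^{-b}\big\|_{L^r(J)}\|f\|_p .
\]
The first factor is finite by \eqref{e:zeros}, because $br<1$.

\subsection{Necessity of the conditions}\label{ss:local}
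Assume \eqref{e:strip}. All the conditions are automatic when $q=\infty$, so let $q<\infty$. Both arguments below use only a bounded part of $J$, and so they apply to the parabola as well.

\subsubsection{Necessity of $1/p+1/q\le1$ and $q\ge2$}
Inside a fixed compact subinterval of $J$, take $m$ nonoverlapping intervals $I_j$ of small length $\delta$, with $w_j=1$ and $y_j=0$. Every $I_j^*$ contains the disc of radius $c/\delta$ about the origin, which meets $S$ in area $\gtrsim1/\delta$. Lemma~\ref{l:knapp} gives
\[
m^{1/2}\delta^{1-b}\lesssim(m\delta)^a .
\]
Let $\delta\to0$. The choice $m=1$ gives $a+b\le1$, and the choice $m\sim1/\delta$ gives $b\le1/2$.

\subsubsection{Necessity of \eqref{e:tangent} in the non-transversal case}
After translating and possibly reversing the parameter, we have $\varphi'(0)=0$ and $[0,\delta_0]\subset J$ for some $\delta_0>0$. For $1\le k\le n$ take
\[
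\delta_k=2^{-k}\delta_0,\qquad I_k=[\delta_k,2\delta_k],\qquad w_k=\delta_k^{-a},\qquad y_k=0 .
\]
For $u\in I_k$ we have $|(s\omega^\perp+r\omega)\cdot\gamma'(u)|\lesssim|s|\delta_k+|r|$. Hence, for small $c$, the set $I_k^*\cap S$ contains the rectangle
\[
R_k=\big\{s\omega^\perp+r\omega:\ \tfrac c2\delta_k^{-2}\le s\le c\delta_k^{-2},\ |r|\le c\big\}.
\]
These rectangles are disjoint and $|R_k|\sim\delta_k^{-2}$. On $R_k$ the square function in Lemma~\ref{l:knapp} is at least $\delta_k^{1-a}$. Therefore
\[
\Big(\sum_{k=1}^n\delta_k^{\,q(1-a-2b)}\Big)^b\lesssim n^a .
\]
If $a+2b>1$, the left side grows exponentially in $n$, which is impossible. If $a+2b=1$, the left side equals $n^b$, so $b\le a$. This completes the proof of Theorem~\ref{t:compact}. \qed

\section{Proof of Theorem~\ref{t:parabola}}\label{s:parabola}

\subsection{Transversal case}
The claimed range of \eqref{e:strip} consists of $[A,C]$, $[A,B)$ and the interior of $\triangle ABC$. Proposition~\ref{p:line} gives \eqref{e:line}, and hence \eqref{e:strip}, on $[A,C]$. Proposition~\ref{p:plane} gives \eqref{e:strip} on $[A,B)$. The convex set $G(S)$ contains both segments, so it contains the interior of $\triangle ABC$. There Lemma~\ref{l:interp}(i) applies.

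\subsection{Non-transversal case}
Now the claimed range of \eqref{e:strip} consists of $[A,E]$, $[A,B)$ and the interior of $\triangle ABD$. Proposition~\ref{p:line} gives \eqref{e:line} and \eqref{e:strip} on $[A,E]$, and Proposition~\ref{p:plane} gives \eqref{e:strip} on $[A,B)$. By the same propositions, $G(S)$ contains $[A,D)$ and $[A,B)$. It therefore contains the interior of $\triangle ABD$, and Lemma~\ref{l:interp}(i) applies again.

\subsection{Necessity of the conditions}
By Section~\ref{ss:local}, either estimate forces $a+b\le1$ and $b\le1/2$, and also \eqref{e:tangent} if $\omega$ is not transversal.

In the non-transversal case we may take $\omega=(1,0)$. Indeed,
\[
|\E[f(\cdot-u_0)](x)|=|\E f(x_1+2u_0x_2,x_2)| .
\]
For $2u_0=\omega_2/\omega_1$, this shear maps $L$ onto $\{x_1=0\}$ and $S$ onto a strip containing $\{|x_1|\le1/2\}$.

\subsubsection{Scaling conditions}\label{sss:scaling}
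For $\lambda>0$ let $\Delta_\lambda x=(\lambda x_1,\lambda^2x_2)$. Then
\[
\E[f(\cdot/\lambda)]=\lambda\,(\E f)\circ\Delta_\lambda,\qquad\|f(\cdot/\lambda)\|_p=\lambda^a\|f\|_p .
\]
Fix $f$ with $\E f(0)\ne0$. On the line $\{x_2=0\}$, the estimate \eqref{e:line} gives $\lambda^{1-b}\lesssim\lambda^a$ for all $\lambda$, so $a+b=1$. On the line $\{x_1=0\}$ it gives $a+2b=1$ in the same way. Together with the conditions above, this leaves exactly $[A,C]$ and $[A,E]$, and proves the assertions about \eqref{e:line}.

For either strip, \eqref{e:strip} gives, for every $f$,
\[
\|\E f\|_{L^q(\Delta_\lambda S)}\lesssim\lambda^{a+3b-1}\|f\|_p ,
\]
and $\Delta_\lambda S$ increases to $\R^2$ as $\lambda\to\infty$. Hence $a+3b\ge1$. Moreover, if $a+3b=1$, then the estimate holds on all of $\R^2$.

When $q=\infty$, only the point $A$ remains. From now on we assume \eqref{e:strip} with $2\le q<\infty$.

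\subsubsection{Necessity of $p<q$ or $p=q=2$ in the transversal case}\label{sss:kakeya}
Let $N=2^n$, and take $I_j=[j,j+1]$ and $w_j=1$ for $0\le j<N$. We use coordinates $(\sigma,\tau)$ defined by $x=(-\sigma/12,\tau/24)$. Since $x\cdot\gamma'(u)=(u\tau-\sigma)/12$, the set $I_j^*$ contains $\{|\sigma-j\tau|\le1,\ |\tau|\le1\}$. Write $j=\sum_{k=0}^{n-1}j_k2^k$ with $j_k\in\{0,1\}$, and put
\[
\ell_j(\tau)=\sum_{k=0}^{n-1}j_k2^k\Big(\tau-\frac kn\Big),\qquad T_j=\{0\le\tau\le1,\ |\sigma-\ell_j(\tau)|\le1\}.
\]
The function $\ell_j$ has slope $j$, so $T_j\subset S\cap(y_j+I_j^*)$ for a suitable point $y_j$.

We claim that $K=\bigcup_jT_j$ has area $\lesssim N/n$. Let $1\le m\le n$ and $\frac{m-1}n\le\tau\le\frac mn$. The terms of $\ell_j(\tau)$ with $k<m$ are nonnegative, and their sum is at most
\[
\sum_{k<m}2^k\,\frac{m-k}n\le\frac{2^{m+1}}n .
\]
The sum of the other terms takes at most $2^{n-m}$ values as $j$ varies. The slice of $K$ at height $\tau$ therefore has length at most
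\[
2^{n-m}\Big(\frac{2^{m+1}}n+2\Big)=2N\Big(\frac1n+2^{-m}\Big).
\]
Averaging over $m$ gives at most $4N/n$, which proves the claim.

By H\"older's inequality and Lemma~\ref{l:knapp},
\[
N\sim\int_K\sum_j1_{T_j}\le|K|^{1-2b}\Big\|\Big(\sum_j1_{T_j}\Big)^{1/2}\Big\|_{L^q(S)}^2\lesssim\Big(\frac Nn\Big)^{1-2b}N^{2a}.
\]
Thus $n^{1-2b}\lesssim4^{n(a-b)}$ for all $n$. Since $b\le1/2$, either $b<a$ or $a=b=1/2$. This proves part (a).

\subsubsection{Necessity of $1/p+1/q>1/2$ in the non-transversal case}
Suppose that $a+b\le1/2$. For $1\le j\le n$ take $I_j=[j-1,j]$, $w_j=j^{-a}$ and $y_j=0$. The rectangles
\[
R_m=\Big\{|x_1|\le\frac1{12},\ \frac1{24(m+1)}<x_2\le\frac1{24m}\Big\},\qquad1\le m\le n,
\]
are disjoint subsets of $S$ with $|R_m|\sim m^{-2}$. For $x\in R_m$ and $0\le u\le m$ we have $|x_1+2ux_2|\le1/6$, so $R_m\subset I_j^*$ for all $j\le m$. On $R_m$ the square function in Lemma~\ref{l:knapp} is therefore at least $m^{1/2-a}\ge m^b$, and the lemma gives
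\[
\Big(\sum_{m=1}^n\frac1m\Big)^b\lesssim\Big(\sum_{j=1}^n\frac1j\Big)^a .
\]
Letting $n\to\infty$ shows that $b\le a$. Hence $1\le a+3b\le2(a+b)\le1$, which forces $(a,b)=B$.

At $B$ we have $a+3b=1$, so by Section~\ref{sss:scaling} the estimate holds on all of $\R^2$. In particular it holds on the transversal strip, contradicting Section~\ref{sss:kakeya}. This excludes the whole segment $[B,D]$ and completes the proof of Theorem~\ref{t:parabola}. \qed

\end{document}
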